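\documentclass[]{article}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\setlist[enumerate]{leftmargin=*}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uh}{{\upharpoonright}}

\title{The exact bound on splits for betting strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a single sequence that is not Martin-L\"of random and defeats every computable betting strategy of the following two kinds:
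\begin{enumerate}[label=(\Roman*)]
\item Kolmogorov-Loveland strategies, with no further condition;
\item strategies that bet on arbitrary clopen sets and, for some unbounded computable $g$, almost surely make at most $\ell-g(\ell)$ splits on the first $\ell$ positions, for almost all $\ell$.
\end{enumerate}
Neither hypothesis on $g$ can be removed. For every constant $g$, and for some unbounded noncomputable $g$, there are two half-splitting strategies that obey the bound and together win on all sequences that are not Martin-L\"of random. They bet only on single bits and on whether two bits are equal. We also determine how far infinitely many prefixes of a Kolmogorov-Loveland random sequence can be compressed.
\end{abstract}

\section{Introduction}
Liu and Meng \cite{LiuMeng} recently proved that Kolmogorov-Loveland randomness is strictly weaker than Martin-L\"of randomness, answering a question from \cite{Muchnik}, \cite{Open}. We ask how much more freedom computable gamblers can be given before they detect every sequence that is not Martin-L\"of random (MLR).

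A Kolmogorov-Loveland betting strategy (KLBS) reads the bits of an infinite binary sequence in an order that it chooses adaptively, and may place a fair bet on each bit before reading it. It wins if its capital is unbounded. A sequence on which no computable KLBS wins is Kolmogorov-Loveland random (KLR).

A general betting strategy may ask any yes-or-no question about finitely many bits. Each question splits the set of sequences that are still possible into two clopen sets, and the strategy bets on them at fair odds. We call a family of computable strategies \emph{universal} if on every non-MLR sequence some member of the family wins.

Petrovi\'c \cite{Splits} measures the strength of a general strategy by counting splits. A question counts as a split on the first $\ell$ positions if its answer is not determined by the earlier answers together with all the bits beyond position $\ell$. For a KLBS this is the number of bits it reads among the first $\ell$. A strategy is half-splitting if, whenever all but finitely many bits are fixed, each question either has a determined answer or halves the number of remaining possibilities.

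\subsection{Related results}
In \cite{Splits} it is shown that a \emph{pair} of strategies is not universal in three cases, where $g$ is unbounded and computable: general strategies with at most $\ell-\log\ell-g(\ell)$ splits, half-splitting strategies with at most $\ell-g(\ell)$ splits, and KLBS-es with at least $\ell-o(\ell)$ splits. The count in our section \ref{sec_finite} is a version of the finite game of that paper.

In \cite{LiuMeng} it is shown that the family of all computable KLBS-es is not universal. The proof imposes parity equations on disjoint finite blocks, taken from pools that each strategy either reads completely or leaves substantially unread. We use this scheme and this dichotomy, with different blocks and equations. Congruence conditions were used against KLBS-es earlier in \cite{OpenSets}, and sums modulo $M$ are a known extractor for bit-fixing sources \cite{KZ}. Kjos-Hanssen \cite{KH} derives further consequences of \cite{LiuMeng}, and we borrow his way of choosing the parameter of each stage against a given noncomputable function.

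In \cite{Pair} a universal pair is constructed whose questions split a set into arbitrary clopen sets of equal measure. In \cite{Encoding} a pair of KLBS-es is made universal by first applying a computable encoding, which represents each sequence by a set of sequences. As in \cite{Encoding}, our universal pairs play in rounds that end with both strategies knowing the same prefix.

In \cite[Theorem 9.1]{Muchnik} it is shown that a sequence is not KLR if the randomness deficiency of \emph{all} its prefixes exceeds an unbounded computable function. In \cite{Merkle} it is shown that KLR sequences have effective dimension $1$, and that for every computable partition of the positions into two infinite sets at least one of the two subsequences of a KLR sequence is MLR.

\subsection{Main result}
We show that one non-MLR sequence defeats all computable KLBS-es together with all computable general strategies that make at most $\ell-g(\ell)$ splits for some unbounded computable $g$ (theorem \ref{th_main}). This contains the three theorems of \cite{Splits} and the separation of \cite{LiuMeng}. Compared with the first theorem of \cite{Splits}, the term $\log\ell$ is gone, the pair is replaced by the whole class, and $g$ may depend on the strategy. The sequences of \cite{LiuMeng} cannot serve here: each of them is defeated by a strategy with at most $\lceil\ell/2\rceil$ splits (remark \ref{rem_LM}).

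Since KLBS-es need no bound on splits, one might expect the same of all half-splitting strategies. This is false. For every constant $c$ there is a universal pair of half-splitting strategies with at most $\ell-c$ splits (theorem \ref{th_pair}). One of the two is a KLBS, and the only extra power of the other is to bet on whether two bits are equal. So, for computable $g$, the strategies with at most $\ell-g(\ell)$ splits form a universal family if and only if $g$ is bounded above. Computability of $g$ is necessary as well: some unbounded nondecreasing $g$ admits a universal pair (theorem \ref{th_lazy}). We do not characterize the noncomputable $g$ that do.

Finally, the sequence in theorem \ref{th_main} can be made as compressible as a KLR sequence can be. For nondecreasing $h$, some KLR sequence $X$ has $K(X\uh\ell)\le\ell-h(\ell)$ for infinitely many $\ell$ if and only if $h$ does not eventually dominate any unbounded nondecreasing computable function (theorems \ref{th_main} and \ref{th_def}). The ``only if'' part extends the result of \cite{Muchnik} from all prefixes to infinitely many.

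\section{Notation}
Positions are elements of $\bbN=\{1,2,\dots\}$, and $\Omega$ is the set of infinite binary sequences. The bit of $X$ at position $p$ is $X(p)$, and its prefix of length $\ell$ is $X\uh\ell$. The \emph{size} of a set is its uniform measure $\lambda$. A \emph{step function} is a rational-valued function on $\Omega$ that depends on finitely many bits. A \emph{subcube} is a set obtained by fixing finitely many bits. For finite $I\subseteq\bbN$, the \emph{$I$-class} of $X$ consists of the $2^{|I|}$ sequences that agree with $X$ outside $I$.

We write $K$ for prefix complexity and use the following standard facts \cite{DH}. We have $\sum_s2^{-K(s)}\le1$. A sequence $X$ is MLR if and only if $K(X\uh\ell)-\ell$ is bounded below. There are effectively open sets of arbitrarily small size that contain all non-MLR sequences. Every tail of a non-MLR sequence is non-MLR.

\section{Definitions}
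The definitions are those of \cite{Splits}, in a shorter notation.

\begin{definition}
A \emph{betting strategy} consists of finite partitions $\cP^0=\{\Omega\},\cP^1,\dots$ of $\Omega$ into nonempty clopen sets, called \emph{parts}, and a rational mass $\mu(v)\ge0$ for each part $v$. The partition $\cP^{t+1}$ is obtained by splitting some parts of $\cP^t$, possibly none, into two. The mass of a split part is the sum of the masses of its two pieces.

The \emph{capital} of $v$ is $\mu(v)/\lambda(v)$, and $c^t(X)$ is the capital of the part of $\cP^t$ containing $X$. The strategy \emph{wins} on $X$ if $\sup_tc^t(X)=\infty$. It is \emph{computable} if the partitions and masses are.
\end{definition}

A part may never be split again, so partial strategies are included. Computable real masses would give nothing more: add $1$ to the capital and round the bets at time $t$ with an error in capital below $2^{-t-1}$. We scale all strategies so that $\mu(\Omega)\le1$. Any two parts are nested or disjoint, so the union of a family of parts is the disjoint union of its maximal members. Consequently the parts with capital above $b$ cover a set of size at most $1/b$. Also, if $V$ is a union of parts of $\cP^s$, then
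\begin{equation}\label{eq_fair}
\int_Vc^t\,d\lambda=\int_Vc^s\,d\lambda\qquad(t\ge s).
\end{equation}

\begin{remark}\label{rem_savings}
By the usual savings trick (see \cite{BPP}), we can change the masses of a computable strategy so that $c^t(X)\to\infty$ whenever the original wins on $X$. Take the sum over $k\ge1$ of $2^{-k}$ times the capital frozen at the first time it exceeds $4^k$.
\end{remark}

\begin{definition}
A strategy is a \emph{KLBS} if each split is made according to the value of a single bit, which the strategy then \emph{reads}. The parts of a KLBS are subcubes. A strategy is a \emph{two-bit strategy} if each split is made according to the value of some $X(p)$ or of some $X(p)\oplus X(q)$.
\end{definition}

\begin{definition}
For finite $I$, an \emph{$I$-split on $X$} is a split of a part containing $X$ into two parts that both meet the $I$-class of $X$. Let $N(I,X)$ be the total number of $I$-splits on $X$. The strategy is \emph{half-splitting} if, in every such split, the two parts contain equally many members of the class.

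Let $\pi=p_1,p_2,\dots$ be a computable sequence of distinct positions. The strategy has \emph{splits bounded by $f$ on $\pi$} if, for almost every $X$, we have $N(\{p_1,\dots,p_\ell\},X)\le f(\ell)$ for all but finitely many $\ell$. If $\pi$ is not mentioned it is $1,2,\dots$. The strategy has a \emph{computable gap} if it has splits bounded by $\ell-g(\ell)$ on some such $\pi$, for some computable integer-valued $g$ that is unbounded above.
\end{definition}

Note that $I\subseteq I'$ implies $N(I,X)\le N(I',X)$.

\begin{lemma}\label{lem_twobit}
Two-bit strategies are half-splitting. If $k$ positions of $I$ occur in none of the questions that a two-bit strategy asks on $X$, then $N(I,X)\le|I|-k$.
\end{lemma}
\begin{proof}
A part meets an $I$-class in an affine space over $\mathbb F_2$, on which a linear function is constant or balanced. So each $I$-split halves the intersection that contains $X$. This intersection starts with $2^{|I|}$ elements and always contains the $2^k$ sequences obtained by changing $X$ at the unused positions.
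\end{proof}

\section{Finite game}\label{sec_finite}
We will make a sequence non-random by imposing one congruence on each of infinitely many disjoint finite sets of positions. The congruence has two terms. The first lets us play against strategies that make few splits. The second hides the congruence from any KLBS that leaves enough bits unread.

\begin{definition}
A \emph{zone} is a finite set $D$ of positions partitioned into a nonempty \emph{head} $P=\{p_0<\dots<p_{|P|-1}\}$ and a \emph{body} $Q$. Put $M=2^{|P|}$ and $u=M^3$. For a residue $a$ modulo $M$ let
\[
E(a)=\Bigl\{X:\ \sum_{k<|P|}2^kX(p_k)+\sum_{q\in Q}X(q)\equiv a \pmod M\Bigr\}.
\]
We write $\langle\Phi\rangle_a$ for the average of a function $\Phi$ over $E(a)$.
\end{definition}

The sets $E(a)$ partition $\Omega$ and have size $1/M$. For $I\subseteq P$, each of them meets every $I$-class in at most one sequence.

\begin{lemma}\label{lem_hash}
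If a subcube $v$ leaves at least $u$ positions of $Q$ free, then $\lambda(E(a)\mid v)\le(1+1/M)\lambda(E(a))$ for every $a$.
\end{lemma}
\begin{proof}
Condition further on all bits except $u$ free bits of $Q$. By Fourier inversion modulo $M$, the sum of $u$ fair bits has any given residue with probability at most
\[
\frac1M\sum_{k=0}^{M-1}|\cos(\pi k/M)|^u\le\frac1M\bigl(1+M\cos(\pi/M)^u\bigr).
\]
Finally, $\cos(\pi/M)^{M^3}\le e^{-\pi^2M/2}\le M^{-2}$.
\end{proof}

Given a strategy, a bound $b$, a finite set $I$ and an integer $1\le n\le|I|$, let $F^t$ be the set of sequences on which, by time $t$, the capital has exceeded $b$ or there have been more than $|I|-n$ many $I$-splits. These sets are clopen and increase with $t$.

\begin{lemma}\label{lem_changes}
For each $I$-class $C$, the set $F^t\cap C$ changes at most $2^{|I|-n+2}$ times.
\end{lemma}
\begin{proof}
The nonempty intersections of parts with $C$ form a binary tree, in which the depth of a node is the number of $I$-splits that produced it. Put $m=|I|-n+1$. The set $F^t\cap C$ is a union of nodes that exist at time $t$. Any such node of depth greater than $m$ lies in a node of depth $m$, all of which belongs to $F^t$. So $F^t\cap C$ is a union of nodes of depth at most $m$, and each change makes it contain a new such node. There are fewer than $2^{m+1}$ of them.
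\end{proof}

The game is as follows. We choose the cheapest residue, and choose again whenever the strategies raise its cost noticeably. By the lemma they can do this only a limited number of times.

\begin{proposition}\label{prop_game}
Suppose we are given a zone, an integer $n\ge1$, and $k\ge1$ computable strategies with rational bounds $b_i$ and sets $I_i\subseteq P$, $|I_i|\ge n$. Let $F_i^t$ be the corresponding sets and $F_i=\bigcup_tF_i^t$. Let $\psi\ge0$ and $0\le w\le B$ be step functions, let $\delta>0$ be rational, and put
\[
\Phi=\psi+w\sum_{i\le k}\one_{F_i}.
\]
Uniformly in these data we can enumerate a finite list of residues such that
\begin{enumerate}[label=(\roman*)]
\item the union of the listed sets $E(a)$ has size at most $(1+4kB/\delta)2^{-n}$;
\item the last listed residue $a$ satisfies $\langle\Phi\rangle_a\le\int\Phi\,d\lambda+\delta$.
\end{enumerate}
\end{proposition}
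\begin{proof}
Define $\Phi^t$ like $\Phi$, with $F_i^t$ in place of $F_i$. Put $t_0=0$. When $t_s$ is defined, list the least residue $a_s$ that minimizes $\langle\Phi^{t_s}\rangle_a$. Let $t_{s+1}$ be the first $t$, if any, with $\langle\Phi^t\rangle_{a_s}>\langle\Phi^{t_s}\rangle_{a_s}+\delta$.

When $t_{s+1}$ is defined, put $\Delta_{i,s}=E(a_s)\cap(F_i^{t_{s+1}}\setminus F_i^{t_s})$. Then $\sum_i\lambda(\Delta_{i,s})\ge\delta/(BM)$. Fix $i$ and an $I_i$-class. Each $\Delta_{i,s}$ contains at most one member of the class, and by lemma \ref{lem_changes} it meets the class for at most $2^{|I_i|-n+2}$ values of $s$. Averaging over classes gives $\sum_s\lambda(\Delta_{i,s})\le2^{2-n}$. So the list has at most $1+4kBM2^{-n}/\delta$ entries. Since $M\ge2^n$, (i) follows.

For the last entry $a_s$, monotone convergence gives $\langle\Phi\rangle_{a_s}\le\langle\Phi^{t_s}\rangle_{a_s}+\delta$. A minimum is at most an average, so $\langle\Phi^{t_s}\rangle_{a_s}\le\int\Phi^{t_s}d\lambda\le\int\Phi\,d\lambda$.
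\end{proof}

\section{Game zones}\label{sec_zones}
To use proposition \ref{prop_game}, the head of a zone must contain a set with few splits for each strategy with a computable gap. A KLBS should either read the whole zone or leave much of the body unread. Moreover, a KLBS that leaves one zone unread should not read all of the next, since it could then return to the first with what it has learned. We obtain these properties only by enlarging sets, so they do not interfere with one another.

\begin{lemma}\label{lem_wide}
Fix a strategy with a computable gap and $0<\eta<1$. There is an algorithm that, given $m$ and $n\ge1$, finds a finite set $I$ of positions greater than $m$ such that $|I|\ge n$ and $\lambda\{X:N(I,X)>|I|-n\}<\eta$.
\end{lemma}
\begin{proof}
Fix $\ell_0$ such that, outside a set of size less than $\eta$, the bound $\ell-g(\ell)$ holds for all $\ell\ge\ell_0$. Search for $\ell\ge\ell_0$ with $g(\ell)\ge m+n$, and put $I=\{p_1,\dots,p_\ell\}\setminus[1,m]$. Outside the exceptional set, $0\le N(I,X)\le\ell-m-n\le|I|-n$.
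\end{proof}

\begin{definition}
A \emph{block sequence} is a computable sequence of nonempty finite sets, called blocks, each lying entirely to the left of the next. We say that $\cS'$ \emph{extends} $\cS$ if each block of $\cS'$ contains a block of $\cS$. This relation is transitive.

For KLBS-es $\sL_1,\sL_2,\dots$ and a finite set $S$, let $R_i(S)$ be the set of sequences on which $\sL_i$ eventually reads all of $S$. For a zone $D$ with an assigned time $T$, let $A_i(D)$ be the set on which $\sL_i$ reads all of $D$ by time $T$. Let $Z_i(D)$ be the set on which $\sL_i$ eventually has fewer than $u$ unread positions in the body of $D$.
\end{definition}

\begin{proposition}\label{prop_zones}
Let $\sL_1,\dots,\sL_k$ be computable KLBS-es, $\cS$ a block sequence and $\eta>0$. There is a block sequence of zones $D^1,D^2,\dots$, with computable heads and computable times $T^n\ge n$, such that each head contains a block of $\cS$, each body has at least $u$ positions, and for all $i\le k$ and all $m,n$,
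\begin{equation}\label{eq_zones}
\lambda\bigl(R_i(D^m)\setminus A_i(D^n)\bigr)<\eta,\qquad
\lambda\bigl(Z_i(D^n)\setminus A_i(D^n)\bigr)<\eta.
\end{equation}
\end{proposition}
\begin{proof}
Fix a positive rational $\delta<\eta/13$. Let $\sigma(S)=\sum_{i\le k}\lambda(R_i(S))$. This number is computably approximable from below and does not increase when $S$ is enlarged. Let $\beta$ be the infimum, over all block sequences extending $\cS$, of the supremum of $\sigma$ on their blocks. Choose $\cS'$ extending $\cS$ and a rational $q<\beta$ such that $\sigma<q+\delta$ on all blocks of $\cS'$. Then:
\begin{enumerate}[label=(\alph*)]
\item every finite set that contains a block of $\cS'$ has $\sigma<q+\delta$;
\item every block sequence extending $\cS'$ has infinitely many blocks with $\sigma>q$.
\end{enumerate}
For (b), apply the definition of $\beta$ to the tails of the sequence.

Group consecutive blocks of $\cS'$ into zones: one block is the head, and the union of the next $2u$ blocks is the body, where $u$ is determined by that head. By (b), we can compute an infinite subsequence of these zones, and a time for each, such that $\sum_i\lambda(A_i(D))>q$. From now on we consider only these zones. If $S\subseteq D$ contains a block of $\cS'$, then $A_i(D)\subseteq R_i(S)$, and (a) gives
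\begin{equation}\label{eq_late}
\sum_i\lambda\bigl(R_i(S)\setminus A_i(D)\bigr)<\delta.
\end{equation}
On $Z_i(D)$, more than $u$ of the $2u$ blocks of the body are read completely. Summing \eqref{eq_late} over these $2u$ blocks gives $\lambda(Z_i(D)\setminus A_i(D))<2\delta$.

Consider the computable rational pseudometric
\[
\rho(D,D')=\sum_i\lambda\bigl(A_i(D)\mathbin{\triangle}A_i(D')\bigr).
\]
Suppose $\sigma(D\cup D')>q$. Since $R_i(D\cup D')=R_i(D)\cap R_i(D')$, inequality \eqref{eq_late} gives $\sum_i\lambda(A_i(D)\cap A_i(D'))>q-2\delta$. With (a), this yields $\rho(D,D')<2(q+\delta)-2(q-2\delta)=6\delta$.

It follows that some zone $D^*$ has infinitely many zones at distance less than $6\delta$. Otherwise, for every zone $D$ we could search for a later $D'$ with $\rho(D,D')\ge6\delta$. Successive unions $D\cup D'$ would then form a block sequence extending $\cS'$ with $\sigma\le q$ on every block, contrary to (b).

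Let $D^1,D^2,\dots$ be the zones at distance less than $6\delta$ from $D^*$. Then
\[
\lambda\bigl(R_i(D^m)\setminus A_i(D^n)\bigr)\le\lambda\bigl(R_i(D^m)\setminus A_i(D^m)\bigr)+\rho(D^m,D^n)<13\delta.
\]
Increasing the times preserves \eqref{eq_zones}, so we may take $T^n\ge n$.
\end{proof}

\section{Constructing the non-random sequence}\label{sec_construction}
At stage $j$ we obtain a computable sequence of candidate zones and play the finite game on each. The game on the $n$-th candidate enumerates a set of size $O(2^{-n})$, so for large $n$ its result is compressible. The cost in the game keeps a certain potential small. We then take a typical sequence that satisfies all the chosen congruences.

\begin{definition}
A nondecreasing $h:\bbN\to\bbN\cup\{0\}$ is \emph{slow} if every unbounded nondecreasing computable $f$ has $f(\ell)>h(\ell)$ for infinitely many $\ell$.
\end{definition}

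Fix a slow $h$, for example $h=0$. Let $\sG_1,\sG_2,\dots$ list the computable strategies with a computable gap. Let $\sL_1,\sL_2,\dots$ list the computable KLBS-es, modified as in remark \ref{rem_savings}, with each occurring infinitely often. The lists need not be effective.

\subsection{The stages}
Stage $j$ produces a zone $D_j$, which we call zone $j$, with body $Q_j$, parameters $M_j,u_j$ and time $T_j$. It also produces a set $E_j=E(a_j)$ and a block sequence $\cS_j$. The zones will be disjoint, the times will increase, and $M_j\ge2^{j+1}$. Let $\cS_0$ be the sequence of singletons.

Put $C_j=E_1\cap\dots\cap E_j$ and $C_0=\Omega$. For a set $\cJ$ of stages, let $\lambda_\cJ$ be the product measure under which the bits in $D_k$ are uniform subject to $E_k$, for each $k\in\cJ$, and all other bits are fair. Write $\nu_j=\lambda_{[1,j]}$ and $\nu=\lambda_{[1,\infty)}$. Then
\begin{equation}\label{eq_density}
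\lambda_{[1,j]}\le\lambda_{[i,j]}/\lambda(C_{i-1})\qquad(i-1\le j\le\infty).
\end{equation}
Put
\[
\epsilon_j=2^{-j-5},\qquad\eta_j=\epsilon_j\lambda(C_{j-1})/j.
\]
Thus a set of size at most $\eta_j$ has $\nu_{j-1}$-measure at most $\epsilon_j/j$. Let $W_j$ be the open set on which the capital of $\sG_j$ exceeds $1/\eta_j$. Its size is at most $\eta_j$.

\begin{definition}
For a KLBS betting on $X$, zone $j$ is \emph{exposed} if all of $D_j$ is read by time $T_j$. It is \emph{hidden} if at least $u_j$ positions of $Q_j$ are unread at time $T_j$, and \emph{partial} otherwise.

For $i\le j$, let $Y_{ij}$ be the set of sequences on which, for $\sL_i$, either zone $j$ is partial, or $j>i$, zone $j-1$ is hidden and zone $j$ is exposed. Let $f_{ij}(X)$ be the capital of $\sL_i$ at time $T_j$ if zones $i,\dots,j$ are all exposed, and $0$ otherwise. The \emph{potential} is
\[
\Psi_j=\sum_{i\le j}\Bigl(\nu_j(W_i)+\sum_{k=i}^j\nu_j(Y_{ik})+\epsilon_i\int f_{ij}\,d\lambda_{[i,j]}\Bigr),\qquad\Psi_0=0.
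\]
\end{definition}

Stage $j$ has three steps.

\emph{Candidates.} Form a block sequence $\cS$ whose $n$-th block is the union of a block of $\cS_{j-1}$ and of the $j$ sets that lemma \ref{lem_wide} gives for $\sG_1,\dots,\sG_j$ with parameters $\eta_j$ and $n$. All of these are taken to the right of the preceding block. Apply proposition \ref{prop_zones} to $\cS$, $\sL_1,\dots,\sL_j$ and $\eta_j$, and call the result $\cS_j=D^1,D^2,\dots$. The head of $D^n$ contains a block of $\cS$ with index at least $n$. So we can compute subsets $I_1,\dots,I_j$ of this head, with $|I_i|\ge n$, such that the set $O_i$ on which $\sG_i$ makes more than $|I_i|-n$ many $I_i$-splits has size less than $\eta_j$.

\emph{Games.} For each $n$, define $Y_{ij}$ and $f_{ij}$ as if $D^n$ were zone $j$, with time $T^n$. Let $w_i$ be the density of $\lambda_{[i,j-1]}$ with respect to $\lambda$, so that $w_j=1$. Apply proposition \ref{prop_game} on $D^n$, with $\delta=\epsilon_j$, to
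\begin{equation}\label{eq_cost}
\Phi=\sum_{i\le j}\Bigl(w_1\one_{W_i\cup O_i}+w_1\sum_{k=i}^j\one_{Y_{ik}}+\epsilon_iw_if_{ij}\Bigr).
\end{equation}
Here $F_i=W_i\cup O_i$, $w=w_1$ and $B=1/\lambda(C_{j-1})$. Let $U_n$ be the union of the listed sets $E(a)$, and let $L_n=\max D^n$.

Only finitely many non-effective choices have been made so far, so $U_n$ is effectively open uniformly in $n$. It depends on the first $L_n$ bits and has size $O(2^{-n})$, with a constant independent of $n$. A prefix of length $L_n$ of a member of $U_n$ is determined by $n$ and by its index among $O(2^{L_n-n})$ enumerated strings. Hence, for all large $n$,
\begin{equation}\label{eq_compress}
K(X\uh L_n)\le L_n-n/2\qquad(X\in U_n).
\end{equation}

\emph{Choice.} There are infinitely many $n$ with $h(L_n)\le n/4$. Otherwise $h(\ell)$ would eventually be at least the computable function $\lfloor\frac14\max\{n:L_n\le\ell\}\rfloor$. Choose such an $n\ge4j$, large enough that \eqref{eq_compress} holds, that $T^n$ exceeds the earlier times, and that $D^n$ lies to the right of the earlier zones and of every position that $\sL_1,\dots,\sL_{j-1}$ can read by time $T_{j-1}$. Put $D_j=D^n$ and $T_j=T^n$, and let $a_j$ be the last residue listed in the game on $D^n$. This ends the stage.

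Writing $\ell_j=\max D_j$, we have
\begin{equation}\label{eq_def}
K(X\uh\ell_j)\le\ell_j-h(\ell_j)-j\qquad(X\in E_j).
\end{equation}
Both $D_j$ and some subset of $D_{j+1}$ are blocks of $\cS_j$. So \eqref{eq_zones} gives, for $i\le j$,
\begin{equation}\label{eq_stage}
\lambda\bigl(R_i(D_{j+1})\setminus A_i(D_j)\bigr)<\eta_j,\qquad
\lambda\bigl(Z_i(D_j)\setminus A_i(D_j)\bigr)<\eta_j.
\end{equation}

\subsection{Bounding the capital}

\begin{lemma}\label{lem_hidden}
Let $V$ be a union of parts of a KLBS, each of which leaves at least $u_k$ positions of $Q_k$ unread for every $k\in\cJ$. Then $\lambda_\cJ(V)\le2\lambda(V)$.
\end{lemma}
\begin{proof}
It suffices to consider one part $v$. It is a subcube and the zones are disjoint, so by lemma \ref{lem_hash},
\[
\frac{\lambda_\cJ(v)}{\lambda(v)}=\prod_{k\in\cJ}\frac{\lambda(E_k\mid v)}{\lambda(E_k)}\le\prod_{k\ge1}(1+2^{-k-1})<2.\qedhere
\]
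\end{proof}

\begin{lemma}\label{lem_potential}
$\Psi_j<1/2$ for all $j$.
\end{lemma}
\begin{proof}
We show that $\Psi_j\le\Psi_{j-1}+13\epsilon_j$. As $D_j$ is disjoint from the earlier zones, averaging $w_i\varphi$ over $E_j$ is the same as integrating $\varphi$ against $\lambda_{[i,j]}$. Thus, by \eqref{eq_cost} and proposition \ref{prop_game},
\[
\Psi_j\le\langle\Phi\rangle_{a_j}\le\epsilon_j+\sum_{i\le j}\Bigl(\nu_{j-1}(W_i\cup O_i)+\sum_{k=i}^j\nu_{j-1}(Y_{ik})+\epsilon_i\int f_{ij}\,d\lambda_{[i,j-1]}\Bigr).
\]
We compare the sum with $\Psi_{j-1}$.

The new sets $W_j$ and $O_1,\dots,O_j$ add at most $2\epsilon_j$.

Let $i<j$. The members of $E_i\cap\dots\cap E_{j-1}$ on which zones $i,\dots,j-1$ are exposed for $\sL_i$ form a union of parts at time $T_{j-1}$. By \eqref{eq_fair}, $\int f_{ij}\,d\lambda_{[i,j-1]}\le\int f_{i,j-1}\,d\lambda_{[i,j-1]}$. The term with $i=j$ adds at most $\epsilon_j$, since $\int f_{jj}\,d\lambda\le1$.

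It remains to bound $\sum_i\nu_{j-1}(Y_{ij})$. The set on which zone $j$ is partial for $\sL_i$ lies in $Z_i(D_j)\setminus A_i(D_j)$. By \eqref{eq_stage} these sets add at most $\epsilon_j$ in total.

Now let $i<j$. Consider the parts of $\sL_i$ at times $t\ge T_{j-1}$ that leave at least $u_{j-1}$ positions of $Q_{j-1}$ unread. Let $V$ be the union of those among them that either have read all of $D_j$, or are split at time $t+1$ into parts leaving fewer than $u_{j-1}$ such positions. Every sequence on which zone $j-1$ is hidden and zone $j$ is exposed belongs to $V$. Also,
\[
V\subseteq\bigl(R_i(D_j)\cup Z_i(D_{j-1})\bigr)\setminus A_i(D_{j-1}),
\]
so $\lambda(V)<2\eta_{j-1}$ by \eqref{eq_stage}. Lemma \ref{lem_hidden} with $\cJ=\{j-1\}$ and \eqref{eq_density} give
\[
\nu_{j-1}(V)\le4\eta_{j-1}/\lambda(C_{j-2})=4\epsilon_{j-1}/(j-1).
\]
Summed over $i<j$, this adds at most $8\epsilon_j$. The total increase is at most $(1+2+1+1+8)\epsilon_j$, and $13\sum_j\epsilon_j<1/2$.
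\end{proof}

On every clopen set, $\nu_j$ agrees with $\nu$ for large $j$. The sets $W_i$ and $Y_{ik}$ are open, so lemma \ref{lem_potential} gives
\begin{equation}\label{eq_limit}
\sum_i\nu(W_i)\le\tfrac12,\qquad\sum_{i\le k}\nu(Y_{ik})\le\tfrac12.
\end{equation}

\begin{proposition}\label{prop_KL}
$\nu$-almost every sequence is KLR.
\end{proposition}
\begin{proof}
Fix a strategy $\sL$ in the list $\sL_1,\sL_2,\dots$. By \eqref{eq_limit} and the Borel--Cantelli lemma, almost surely only finitely many zones are partial for $\sL$, and only finitely many hidden zones are followed by an exposed one. So either almost all zones are exposed or almost all are hidden. Let $i$ be any of the infinitely many indices with $\sL_i=\sL$.

\emph{Exposed zones.} For $j\ge i$, the function $f_{ij}$ does not depend on the bits in later zones. By \eqref{eq_density} and lemma \ref{lem_potential},
\[
\int f_{ij}\,d\nu=\int f_{ij}\,d\nu_j\le\frac1{\epsilon_i\lambda(C_{i-1})}.
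\]
By Fatou's lemma, $\liminf_jf_{ij}<\infty$ almost surely. If all zones from $i$ on are exposed and $\sL$ wins, then $f_{ij}\to\infty$ by remark \ref{rem_savings}. So this event is $\nu$-null.

\emph{Hidden zones.} Let $H_i$ be the event that all zones from $i$ on are hidden and $\sL$ wins. Call a part \emph{safe} if it leaves at least $u_k$ positions of $Q_k$ unread for every $k\ge i$. The part $\Omega$ is safe. By lemma \ref{lem_hidden} and \eqref{eq_density}, any union $V$ of safe parts has $\nu(V)\le2\lambda(V)/\lambda(C_{i-1})$.

If $X\in H_i$ lies only in safe parts, then for every $b$ it lies in a safe part with capital above $b$. These parts cover a set of size at most $1/b$, so such $X$ form a $\nu$-null set.

Every other $X\in H_i$ lies in a last safe part. The split of this part lowers the number of unread positions of some $Q_k$, $k\ge i$, to $u_k-1$. Since zone $k$ is hidden on $X$, the split occurs after time $T_k$. So the part is contained in $Z_i(D_k)\setminus A_i(D_k)$, and by \eqref{eq_stage},
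\[
\nu(H_i)\le\frac2{\lambda(C_{i-1})}\sum_{k\ge i}\eta_k\le2\sum_{k\ge i}\epsilon_k.
\]
The events $H_i$ increase with $i$ and the bound tends to $0$, so all of them are $\nu$-null.
\end{proof}

\begin{theorem}\label{th_main}
There is a non-MLR sequence $X$ on which no computable KLBS wins and no computable betting strategy with a computable gap wins. For any given slow $h$, we can also have $K(X\uh\ell)\le\ell-h(\ell)$ for infinitely many $\ell$.
\end{theorem}
\begin{proof}
The measure $\nu$ is concentrated on $\bigcap_jE_j$. By \eqref{eq_limit} and proposition \ref{prop_KL}, this set contains a KLR sequence $X$ outside every $W_i$. The capital of $\sG_i$ on $X$ is at most $1/\eta_i$. By \eqref{eq_def}, $X$ is non-MLR and satisfies the complexity bound.
\end{proof}

\section{Universal pairs of half-splitting strategies}\label{sec_pair}
We now let each of two strategies learn a prefix of the sequence up to a fixed number of possibilities. Think of the prefix as an edge of a bipartite graph, with each strategy knowing one end. If the graph is an expander, the edges covered by a small open set can be shared out so that every vertex gets only a small fraction of its edges. A strategy can then bet on its share. The graphs are built by repeated 2-lifts, as in \cite{BL}.

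\subsection{Towers of graphs}

\begin{definition}
Let $d\ge32$ be a power of two. A \emph{tower of degree $d$} is a computable sequence of simple $d$-regular bipartite graphs $\Gamma_0,\Gamma_1,\dots$, with sides $A$ and $B$, such that:
\begin{enumerate}[label=(\roman*)]
\item the edges of $\Gamma_n$ are the strings of length $m_n$, where $m_0<m_1<\cdots$;
\item truncation of strings induces a covering map $\Gamma_{n+1}\to\Gamma_n$, that is, a map that respects sides and is bijective on the edges at each vertex;
\item all singular values of the biadjacency matrix of $\Gamma_n$, except the largest, are at most $d/32$.
\end{enumerate}
Each side of $\Gamma_n$ has $v_n=2^{m_n}/d\ge32$ vertices, and every vertex and edge of $\Gamma_n$ has $2^{m_{n+1}-m_n}$ preimages.
\end{definition}

We use the following theorem of Marcus, Spielman and Srivastava \cite[Theorem 1.4]{MSS}. If $\xi_1,\dots,\xi_m$ are independent finitely supported random vectors with $\sum_i\mathbb E\,\xi_i\xi_i^*=\mathrm{Id}$ and $\mathbb E\|\xi_i\|^2\le\epsilon$ for all $i$, then with positive probability $\|\sum_i\xi_i\xi_i^*\|\le(1+\sqrt\epsilon)^2$. It is enough to assume $\sum_i\mathbb E\,\xi_i\xi_i^*\preceq\mathrm{Id}$, since short deterministic vectors can be added to make up the difference.

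Put $r=2^{12}$. Write a string of length $2r+n$ as $x=(y,z,w_1,\dots,w_n)$, with $y,z\in\{0,1\}^r$. Given a function $\gamma$ from strings to $[1,r]$, define recursively
\[
\alpha_k=w_k\oplus y_{\gamma(z,\alpha_1,\dots,\alpha_{k-1})}.
\]
Let $\Gamma_n$ be the graph in which the edge $x$ joins the $A$-vertex $(z,\alpha_1,\dots,\alpha_n)$ to the $B$-vertex $(y,w_1,\dots,w_n)$. An $A$-vertex has exactly one edge for each value of $y$, and a $B$-vertex exactly one for each value of $z$. The two ends determine the edge.

\begin{lemma}\label{lem_tower}
There is a computable $\gamma$ for which these graphs form a tower of degree $d=2^r$.
\end{lemma}
\begin{proof}
Only (iii) needs proof. The graph $\Gamma_0$ is complete bipartite, so its other singular values are $0$. Suppose $\Gamma_n$ is defined. We have to choose $\gamma(a)$ for each of its $A$-vertices $a$.

An edge $x$ from $a$ to $b$ lifts to the two edges from $(a,w\oplus y_{\gamma(a)})$ to $(b,w)$, for $w\in\{0,1\}$. Split the functions on each side of $\Gamma_{n+1}$ into those that are even and those that are odd in the last bit. The biadjacency matrix of $\Gamma_{n+1}$ then becomes the direct sum of that of $\Gamma_n$ and a signed copy $S$, in which the edge $x$ has sign $(-1)^{y_{\gamma(a)}}$. It suffices to arrange that $\|S\|\le d/32$.

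Let $s_{a,k}$ be the column of $S$ at $a$ when $\gamma(a)=k$. The vectors $s_{a,1},\dots,s_{a,r}$ are orthogonal, have squared norm $d$, and are supported on the neighbours of $a$. Let $\Pi_a$ be the coordinate projection onto these neighbours. Choose the values $\gamma(a)$ independently and uniformly, and put $\xi_a=(\sqrt r/d)\,s_{a,\gamma(a)}$. Then $\|\xi_a\|^2=r/d$ and $\mathbb E\,\xi_a\xi_a^*\preceq\Pi_a/d$, while $\sum_a\Pi_a=d\cdot\mathrm{Id}$. By the theorem above, some choice has
\[
\|S\|\le\frac d{\sqrt r}\bigl(1+\sqrt{r/d}\bigr)\le\frac{2d}{\sqrt r}=\frac d{32}.
\]
The condition $\|S\|\le d/32$ is decidable, so we find such a choice by search.
\end{proof}

The next proposition shares out the edges. Its closure step is a familiar way of pruning expanders; compare \cite{Upfal}.

\begin{proposition}\label{prop_targets}
Fix a tower of degree $d$ and an effectively open $U$ with $\lambda(U)\le1/(128d)$. We can compute sets $H_n$ of vertices of $\Gamma_n$ such that $H_n$ contains the preimage $H_n^-$ of $H_{n-1}$, where $H_0^-=\emptyset$. For each \emph{new} vertex, meaning a member of $H_n\setminus H_n^-$, we can compute $d/8$ of its edges, called its \emph{targets}, so that:
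\begin{enumerate}[label=(\roman*)]
\item $|H_n|\le v_n/32$;
\item for each $X\in U$ there is an $n$ such that both ends of $X\uh m_n$ are in $H_n$;
\item an edge with both ends in $H_n$, but not both in $H_n^-$, is a target of one of its new ends.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H$ be a set of vertices of $\Gamma_n$, with sides $H_A,H_B$, and let $e(H)$ be the number of edges inside it. Splitting the indicator vectors of $H_A$ and $H_B$ into constant and mean-zero parts gives
\[
e(H)\le\frac{d|H_A||H_B|}{v_n}+\frac d{32}\sqrt{|H_A||H_B|}.
\]
Hence
\begin{equation}\label{eq_sparse}
e(H)\le d|H|/32\quad\text{whenever }|H|\le v_n/16.
\end{equation}

Let $U_n$ be the set of strings of length $m_n$ whose cylinders are covered by the first $n$ steps of the enumeration of $U$. To build $H_n$, start with $H_n^-$ and add the missing ends of the edges in $U_n$; call these vertices \emph{seeds}. Then, as long as some vertex outside the current set has more than $d/16$ neighbours in it, add one such vertex and call it \emph{forced}. Vertices of $H_n^-$ inherit the label of their image. Property (ii) is clear.

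Let $s$ and $f$ be the numbers of seeds and forced vertices in the current set $H$. Every seed is an end of an edge in $U_n$, so $s\le2\lambda(U)dv_n\le v_n/64$. We always have $e(H)\ge df/16$, since each forced vertex brings more than $d/16$ edges and taking preimages multiplies both sides by the same factor.

We claim that also $f\le s$ throughout. Taking preimages and adding seeds preserve this. Just after a forced vertex is added, $|H|\le v_n/32+1\le v_n/16$. So \eqref{eq_sparse} gives $df/16\le d(f+s)/32$, which is the claim. Thus $|H_n|\le2s\le v_n/32$, proving (i).

A new vertex has at most $d/16$ neighbours in $H_n^-$, because its image was not added to $H_{n-1}$. Make the edges to these neighbours its targets. By \eqref{eq_sparse}, every nonempty set of new vertices has a member with at most $d/16$ neighbours in that set. Remove such members one at a time, giving each its edges to the remaining new vertices as further targets. This gives (iii) with at most $d/8$ targets per vertex. Add arbitrary edges to reach exactly $d/8$.
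\end{proof}

\subsection{Constant gap}

\begin{theorem}\label{th_pair}
For every $c\ge0$ there are a computable KLBS and a computable two-bit strategy such that at least one of them wins on every non-MLR sequence. Both are half-splitting, and both have $N([1,\ell],X)\le\ell-c$ for all $X$ and all $\ell\ge c$.
\end{theorem}
\begin{proof}
Apply proposition \ref{prop_targets} to the tower of lemma \ref{lem_tower} and to a sufficiently small effectively open $U$ that contains all non-MLR sequences. The strategies $A$ and $B$ ignore the first $c$ bits, so the bound on splits follows from lemma \ref{lem_twobit}. They play in rounds. Each round is played on the tail not yet used, which we write as $(y,z,w_1,w_2,\dots)$. Its prefix of length $m_n$ is the \emph{edge at level $n$}. The round \emph{ends} at the first level $n$ at which both ends of this edge are in $H_n$.

Strategy $A$ reads $z$ and then asks for $\alpha_1,\alpha_2,\dots$. Each $\alpha_k$ is the sum of two bits whose positions it knows from the earlier answers. Strategy $B$ reads $y$ and then $w_1,w_2,\dots$. Neither stakes anything on these questions. In this way each learns its own end of the edge at levels $0,1,2,\dots$.

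At the first level $n$ at which its own end is in $H_n$, a strategy reads the $r$ bits it is missing: $y$ for $A$, and $z$ for $B$. Their values correspond to the $d$ edges at its vertex. It bets on these bits so that its capital is multiplied by $9/2$ if the edge is a target of the vertex, and by $1/2$ otherwise. This is fair, as $\frac18\cdot\frac92+\frac78\cdot\frac12=1$. It now knows the whole edge. It reads further bits in order, staking nothing, until the round ends. Both strategies therefore start the next round at the same position.

Let $X$ be non-MLR. All its tails are in $U$, so by proposition \ref{prop_targets}(ii) every round ends. By (iii), the last edge of the round is a target of a new end. The strategy at that end multiplies its capital by $9/2$ in this round, and the other by at least $1/2$. The product of the two capitals grows by a factor of at least $9/4$ per round, so one of them is unbounded.
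\end{proof}

\begin{corollary}\label{cor_threshold}
Let $g$ be computable and integer-valued. If $g$ is bounded above, some pair of half-splitting strategies with splits bounded by $\ell-g(\ell)$ is universal. Otherwise, even the family of all computable strategies with splits bounded by $\ell-g(\ell)$ is not universal.
\end{corollary}
\begin{proof}
By theorems \ref{th_pair} and \ref{th_main}.
\end{proof}

\begin{corollary}\label{cor_halves}
There is a KLR sequence that is not MLR, although its subsequence on every infinite and co-infinite computable set of positions is MLR.
\end{corollary}
\begin{proof}
Take $X$ from theorem \ref{th_main}, and play the pair of theorem \ref{th_pair} on the positions in such a set $S$ only. By lemma \ref{lem_twobit}, both strategies have the computable gap $|[1,\ell]\setminus S|$. So neither wins on $X$, and the subsequence is MLR.
\end{proof}

\begin{remark}\label{rem_LM}
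It is noted in \cite[Section 7]{KH} that all but finitely many blocks of \cite{LiuMeng} lie on one side of any computable partition of the positions. Each sequence produced there is thus non-MLR on the even positions or on the odd positions. By theorem \ref{th_pair}, a strategy with at most $\lceil\ell/2\rceil$ splits wins on it.
\end{remark}

\subsection{Noncomputable gap}
Strategy $B$ above reads the bits $w_k$ only to find out whether its vertex is in $H_n$, and it can do this while leaving infinitely many of them unread. Strategy $A$ needs all its earlier answers to choose the next question. To give both an unbounded gap, we let them exchange roles on half of the positions.

\begin{theorem}\label{th_lazy}
There are an unbounded nondecreasing function $g$ and a universal pair of computable two-bit strategies with splits bounded by $\ell-g(\ell)$.
\end{theorem}
\begin{proof}
Let $\Gamma_n$ be the tower of lemma \ref{lem_tower}. The edges of a new graph $\Gamma_n'$ are the pairs $(x,x')$ of edges of $\Gamma_n$, written as one string by interleaving. The $A$-end of $(x,x')$ consists of the $A$-end of $x$ and the $B$-end of $x'$. Its $B$-end consists of the other two ends. The biadjacency matrix is the Kronecker product of that of $\Gamma_n$ and its transpose. Singular values multiply, so this is a tower of degree $d^2$.

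Apply proposition \ref{prop_targets} to it and play in rounds as in theorem \ref{th_pair}, with the same payoffs. We change only the way in which bits are read. We describe $A$; strategy $B$ is symmetric. To \emph{test} a vertex or an edge, $A$ first checks that it agrees with all answers received so far. If so, $A$ reads the unread bits that the vertex or edge specifies, from right to left, stopping at the first disagreement.

In the first phase of a round, $A$ reads $z$ and $y'$. Then, at each level $n=0,1,\dots$, it asks for $\alpha_n$ if $n>0$ and tests the new $A$-vertices of $\Gamma_n'$ one by one. Here we call the positions of $w_1',w_2',\dots$ \emph{free}. They are read only in tests and occur in no other question. When a test succeeds, $A$ knows its vertex and bets on the missing bits $y,z'$.

If the round has not ended at this level, a second phase starts, in which all later positions are free. Level by level, $A$ tests the edges at which the round would end, until a test succeeds.

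Each strategy makes its bet at the same level as it would by reading everything, and finishes the round knowing exactly its last edge. So the pair is universal, as before.

\begin{claim}
Almost surely, each strategy leaves infinitely many positions out of all its questions.
\end{claim}
\begin{proof}
By proposition \ref{prop_targets}(i), a round ends with conditional probability at most $1/32$. So almost surely some phase lasts forever. There are countably many parts at which a phase can start, and we fix one of them. The sets $V_1,V_2,\dots$ of sequences described by the vertices or edges tested in this phase are pairwise disjoint.

Fix $k$. Suppose that, while testing $V_s$, the strategy is about to read one of the $k$ leftmost unread free positions. Since it reads from right to left, at most $k$ more bits have to agree for the test to succeed. So $V_s$ has conditional probability at least $2^{-k}$ at that moment. Stopping at the first such moment, we see that this happens during the test of $V_s$ on a set of size at most $2^k\lambda(V_s)$.

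These bounds have a finite sum over $s$. Almost surely, then, from some test on the $k$ leftmost unread free positions are not read in this phase. If the phase lasts forever they are never used. Since $k$ was arbitrary, the claim follows.
\end{proof}

Choose $\ell_1<\ell_2<\cdots$ such that, outside a set of size $2^{-k}$, each strategy has at least $k$ unused positions in $[1,\ell_k]$. Let $g(\ell)$ be the number of $k$ with $\ell_k\le\ell$. By the Borel--Cantelli lemma and lemma \ref{lem_twobit}, both strategies have splits bounded by $\ell-g(\ell)$.
\end{proof}

\section{Compressible prefixes of KLR sequences}\label{sec_def}
It remains to show that $h$ has to be slow in theorem \ref{th_main}. As in \cite{Muchnik} and \cite{Merkle}, a strategy uses the time needed to compress one block to bet on another. When compressible blocks are rare, a fixed division into blocks to read and blocks to bet on may put all of them on one side. We let the sequence itself make the division.

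\begin{theorem}\label{th_def}
Let $f$ be unbounded, nondecreasing and computable. If $K(X\uh\ell)\le\ell-f(\ell)$ for infinitely many $\ell$, then $X$ is not KLR.
\end{theorem}
\begin{proof}
Choose computable $n_1<n_2<\cdots$ with $f(n_{j+1})\ge n_j+2j+1$. Let $V_j$ be the set of sequences that satisfy the complexity bound for some $\ell\in(n_{j+1},n_{j+2}]$. Since $\sum_s2^{-K(s)}\le1$, we have $\lambda(V_j)\le2^{-f(n_{j+1})}$.

Call the bit at position $n_j+1$ the \emph{flag} of $j$, and put $B_j=(n_j+1,n_{j+2}]$. Let $U_j\subseteq\{0,1\}^{B_j}$ consist of the restrictions to $B_j$ of the members of $V_j$. These sets are uniformly enumerable, and $U_j$ contains at most a fraction $2^{n_j+1}\lambda(V_j)\le4^{-j}$ of $\{0,1\}^{B_j}$.

The sequence $X$ is in $V_j$ for infinitely many $j$ of some fixed parity. We use only indices of that parity, so the flags and the blocks $B_j$ occupy disjoint positions. Let $J$ be the infinite set of $j$ for which the restriction of $X$ to $B_j$ is in $U_j$. We say that $j\in J$ is \emph{found} at the first step $t_j\ge j$ by which this restriction has been enumerated.

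Suppose first that almost all $j\in J$ have the same flag $b$. Consider the KLBS that reads $B_j$ at step $j$ and, whenever some $j$ is found, bets half its capital that the flag of $j$ is $b$. It wins on $X$.

Suppose now that both flags occur infinitely often in $J$. For $b\in\{0,1\}$ define a KLBS that sets aside a stake $2^{-j}$ for each $j$. At step $j$ it reads the flag of $j$, and it reads $B_j$ if the flag is $b$. A block $B_j$ with the other flag is left unread until the first step $t$ at which some $j'>j$ with flag $b$ is found. The strategy then reads $B_j$, spreading the stake of $j$ evenly over the elements of $U_j$ enumerated by step $t$, if there are any. If $j\in J$ and $t\ge t_j$, this returns at least $2^j$.

For every $m$, take $j\in J$ with $j>m$ and $t_j$ as small as possible. Then $t_{j'}\ge t_j$ for all $j'>j$ in $J$. The strategy whose $b$ differs from the flag of $j$ eventually bets on $B_j$, does so at a step $t\ge t_j$, and reaches capital at least $2^j$. One of the two strategies does this for infinitely many $j$, and it wins on $X$.
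\end{proof}

\begin{corollary}
Let $h:\bbN\to\bbN\cup\{0\}$ be nondecreasing. Some KLR sequence $X$ has $K(X\uh\ell)\le\ell-h(\ell)$ for infinitely many $\ell$ if and only if $h$ is slow.
\end{corollary}
\begin{proof}
By theorems \ref{th_main} and \ref{th_def}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} Y. Bilu, N. Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica} 26 (2006), 495--519.
\bibitem{BPP} H. Buhrman, D. van Melkebeek, K. Regan, D. Sivakumar, M. Strauss. A generalization of resource-bounded measure, with application to the BPP vs.\ EXP problem. \emph{SIAM J. Comput.} 30 (2000), 576--601.
\bibitem{DH} R. Downey, D. Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.
\bibitem{KZ} J. Kamp, D. Zuckerman. Deterministic extractors for bit-fixing sources and exposure-resilient cryptography. \emph{SIAM J. Comput.} 36 (2007), 1231--1247.
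\bibitem{KH} B. Kjos-Hanssen. Base dependence and lowness for Kolmogorov-Loveland randomness. arXiv:2611.39150, 2026.
\bibitem{LiuMeng} C. Liu, B. Meng. Separating Kolmogorov-Loveland randomness from Martin-L\"of randomness. arXiv:2611.31004, 2026.
\bibitem{MSS} A. Marcus, D. Spielman, N. Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182 (2015), 327--350.
\bibitem{Merkle} W. Merkle, J. Miller, A. Nies, J. Reimann, F. Stephan. Kolmogorov-Loveland randomness and stochasticity. \emph{Ann. Pure Appl. Logic} 138 (2006), 183--210.
\bibitem{Open} J. Miller, A. Nies. Randomness and computability: open questions. \emph{Bull. Symbolic Logic} 12 (2006), 390--410.
\bibitem{Muchnik} An. Muchnik, A. Semenov, V. Uspensky. Mathematical metaphysics of randomness. \emph{Theoret. Comput. Sci.} 207 (1998), 263--317.
\bibitem{Pair} T. Petrovi\'c. A pair of universal sequence-set betting strategies. arXiv:1210.5968, 2012.
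\bibitem{Splits} T. Petrovi\'c. Betting strategies with bounded splits. arXiv:2212.14279, 2022.
\bibitem{OpenSets} T. Petrovi\'c. Kolmogorov-Loveland betting strategies lose the Betting game on open sets. \emph{Theoret. Comput. Sci.} 1037 (2025), 115177.
\bibitem{Encoding} T. Petrovi\'c. How far is Kolmogorov-Loveland randomness from Martin-L\"of randomness? arXiv:2610.13585, 2026.
\bibitem{Upfal} E. Upfal. Tolerating a linear number of faults in networks of bounded degree. \emph{Inform. and Comput.} 115 (1994), 312--320.
\end{thebibliography}

\end{document}
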